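\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\scrF}{{\mathscr F}}
\newcommand{\scrI}{{\mathscr I}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\scrP}{{\mathscr P}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frq}{{\mathfrak q}}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}
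\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\psdsos}{\ensuremath{\mathrm{psd}=\mathrm{sos}}}

\begin{document}

\title{Polynomials nonnegative on cylinders and on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a nonsingular affine curve over $\R$ with $C(\R)$ compact.
Scheiderer and Wenzel conjectured that every element of $\R[C][y]$
that is nonnegative on $C(\R)\times\R$ is a sum of squares. We prove
this conjecture, and we find all affine varieties $W$ for which the
nonnegative polynomials on $W\times\A^1$ are sums of squares. We then
classify the nonsingular affine surfaces on which all nonnegative
polynomials are sums of squares and whose ring of bounded polynomials
has transcendence degree one.
\end{abstract}

\maketitle

%===================================================================%

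\section*{Introduction}

Marshall's strip theorem \cite{ma} says that a real polynomial which
is nonnegative on $[-1,1]\times\R$ lies in the preorder generated by
$1-x^2$. It was extended to unions of strips and to half-strips by
Nguyen and Powers \cite{np}. The theorem also raised a question about
surfaces. One says that \psdsos\ holds on an affine $\R$-variety $V$
if every $f\in\R[V]$ with $f\ge0$ on $V(\R)$ is a sum of squares in
$\R[V]$. Scheiderer had shown that this fails when $\dim V(\R)\ge3$
\cite{sch:tams}, and that it holds for nonsingular surfaces with
$V(\R)$ compact \cite{sch:surf}. What happens on non-compact
surfaces?

Scheiderer and Wenzel \cite{sw} (see also \cite{we}) studied the
cylinder $V=C\times\A^1$ over a nonsingular affine curve with $C(\R)$
compact. They proved that a nonnegative $f$ is a sum of squares if it
has finitely many real zeros, and they proved \psdsos\ when $C$ is the
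circle. This was the first surface with \psdsos\ whose ring $B(V)$ of
polynomials bounded on $V(\R)$ has transcendence degree less than two.
Their argument for the circle depends on its class group being of
order two. They conjectured that the result holds for every such~$C$,
and we know of no later progress on this conjecture.

We prove the conjecture as part of two classification theorems. An
irreducible curve is called \emph{real} if its $\R$-points are Zariski
dense, and \emph{nonreal} otherwise.

\begin{thm}\label{thm1}
Let $W$ be a connected affine $\R$-variety, possibly singular or
reducible, with $\dim W\ge1$ and $W(\R)\ne\emptyset$. Then \psdsos\
holds on $W\times\A^1$ if and only if $W$ is a nonsingular curve with
at least one nonreal point at infinity.

In particular, \psdsos\ holds on $C\times\A^1$ for every nonsingular
affine curve $C$ with $C(\R)$ compact.
\end{thm}

\begin{thm}\label{thm2}
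Let $V$ be a nonsingular irreducible affine surface over $\R$ with
$\trdeg B(V)=1$. Then \psdsos\ holds on $V$ if and only if
$V\cong Y\setminus D$, for $C$, $Y$ and $D$ as follows:
\begin{itemize}
\item[(1)]
$C$ is a nonsingular irreducible affine curve, and $C(\R)$ is compact
and non-empty;
\item[(2)]
$Y$ is obtained from a Zariski locally trivial $\PP^1$-bundle over $C$
by successively blowing up finitely many closed points, none of which
lies on a nonreal component of a reducible fibre;
\item[(3)]
$D$ is a finite union of real curves on $Y$.
\end{itemize}
\end{thm}

The proof of sufficiency does not use the results of \cite{ma} or
\cite{sw}. We blow up the real zeros of $f$ and remove the even part
of its divisor. This turns $f$ into a strictly positive section of the
square of a line bundle on a ruled surface. The line bundle need not
be trivial, so the class group causes no trouble. We then write the
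section as a sum of squares on each real fibre, and patch these
representations over the base.

Several ingredients are borrowed. The argument on the fibres adapts
the study of extreme rays by Blekherman \cite{bl}, as developed in
\cite{bsmv} and \cite{bsiv}, to non-reduced curves. The patching lemma
is a variant of the partition of unity arguments in \cite{kms} and
\cite{sch:surf}. Singular curves are excluded by comparing the square
of a real ideal with its symbolic square, an obstruction that Benoist
\cite{be} used in dimension three. The description of $B(V)$ by means
of a completion is due to Plaumann and Scheiderer \cite{pls}.

Theorem~\ref{thm1} is proved in Section~1, and Theorem~\ref{thm2} in
Section~2. In Corollary \ref{cor:K} we also remove the finiteness
hypothesis from the result of \cite{sw} on sets $K\times\R$, which
gives a new proof of the strip theorem. We do not classify the
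surfaces for which $\trdeg B(V)$ is $0$ or~$2$.

%===================================================================%

\section{Proof of Theorem~1}

\begin{lab}\label{conv}
Varieties are reduced and defined over $\R$, and a curve on a surface
is a prime divisor. We write line bundles additively and use the same
letter for a divisor and its line bundle. A section of $2L$ has a
well-defined sign at each real point. It is \emph{psd} if this sign is
never negative. We say that a nonsingular irreducible surface $U$ has
\emph{property}~(P) if the following holds:
\begin{itemize}
\item[(P)]
For every line bundle $L$ on $U$, every psd element of $H^0(U,2L)$ is
a sum of squares of elements of $H^0(U,L)$.
\end{itemize}
We use three standard facts about such $U$. Being psd can be tested on
any non-empty Zariski open subset. A nonzero psd section has even
order along every real curve~$E$. Finally, since the function field of
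such $E$ is formally real, rational sections $g_i$ of $L$ satisfy
\begin{equation}\label{eq:ord}
\ord_E\Bigl(\sum_ig_i^2\Bigr)\>=\>2\min_i\,\ord_E(g_i).
\end{equation}
\end{lab}

\begin{lem}\label{lem:P}
Let $U$ be a nonsingular irreducible surface, and let $V\subset U$ be
an affine open subset with $V(\R)\ne\emptyset$. Assume that every
curve in $U\setminus V$ is real. Then \psdsos\ holds on $V$ if and
only if $U$ has property {\rm(P)}.
\end{lem}

\begin{proof}
A psd element of $\R[V]$ is a psd section of $2D$ on $U$, for some
divisor $D$ supported on $U\setminus V$. So (P) implies \psdsos.

For the converse let $f\in H^0(U,2L)$ be psd. As $V$ is affine,
suitable sections of $-L$ on $V$ define an immersion $V\to\PP^N$. By
Bertini's theorem, a general hyperplane section of $V$ is nonsingular
and irreducible. The real hyperplanes that meet $V(\R)$ transversally
in some point form a non-empty Euclidean open set. Hence there is
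$s\in H^0(V,-L)$ whose divisor is a real curve. By hypothesis
$fs^2=\sum_iu_i^2$ with $u_i\in\R[V]$. The rational sections
$g_i=u_i/s$ of $L$ satisfy $f=\sum_ig_i^2$, and on $U$ they can have
poles only along real curves. By \eqref{eq:ord} they have no poles.
\end{proof}

\begin{lab}\label{ruled}
Let $C$ be a nonsingular irreducible affine curve with
$C(\R)\ne\emptyset$. A \emph{ruled surface} over $C$ is a nonsingular
irreducible surface $Y$ with a projective morphism $\pi\colon Y\to C$
whose generic fibre is isomorphic to $\PP^1$ over $\R(C)$. A divisor
is \emph{vertical} if it is supported on fibres. Intersection numbers
with vertical divisors are computed on $Y_\CC$. By Zariski's lemma, a
divisor supported on one fibre of $Y_\CC$ has self-intersection
$\le0$, with equality only for rational multiples of the fibre.

Let $\Gamma$ be a vertical $(-1)$-curve on $Y_\CC$. Then $\Gamma$ is
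equal to its conjugate $\ol\Gamma$ or disjoint from it. For otherwise
$(\Gamma+\ol\Gamma)^2\ge0$, so the fibre would be a multiple of
$\Gamma+\ol\Gamma$. This is impossible, because $\pi$ has a section
defined over $\R$, and the section meets the fibre with
multiplicity~$1$. Therefore $\Gamma\cup\ol\Gamma$ can be contracted
over $\R$, and the result is again a ruled surface. Every singular
fibre of $Y_\CC$ contains a $(-1)$-curve. So the ruled surfaces are
exactly the surfaces obtained from Zariski locally trivial
$\PP^1$-bundles over $C$ by finitely many blowups of closed points.
\end{lab}

\begin{lab}\label{halves}
On a ruled surface we can write $E_\CC=E'\cup\ol{E'}$ with
$E'\cong\PP^1_\CC$ for each nonreal vertical curve $E$, in such a way
that
\begin{equation}\label{eq:halves}
E_1'\cap\ol{E_2'}\>=\>\emptyset\quad
\text{for all nonreal vertical curves }E_1,\,E_2.
\end{equation}
This is clear for a $\PP^1$-bundle. It persists when a real point is
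blown up, since the exceptional curve is real. When a nonreal point
$\{p,\ol p\}$ is blown up, \eqref{eq:halves} allows us to assume that
$p$ lies on none of the curves $\ol{E'}$, and we select the
exceptional curve over~$p$.

In particular, a nonreal vertical curve $E$ has no real points, we
have $E^2=2E'^2$, and $L\cdot E$ is even for every line bundle $L$
on~$Y$. We call $E$ \emph{bad} if $E'^2\le-2$. We call $Y$
\emph{admissible} if it contains no bad curve. A blowup of an
admissible surface creates a bad curve if and only if its centre lies
on a nonreal component of a reducible fibre. So the admissible
surfaces are those described in condition (2) of Theorem~\ref{thm2}.
\end{lab}

\begin{lab}\label{cohom}
Let $Y$ be a ruled surface over $C$. Then $H^1(Y,\scrO_Y)=0$, since
this holds for $\PP^1$-bundles and is preserved by blowups. As $C$ is
affine and the fibres are curves, $H^2$ vanishes for all coherent
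sheaves on~$Y$. Hence
\begin{equation}\label{eq:H1}
H^1(Y,\scrF)=0\quad
\text{for every globally generated coherent sheaf }\scrF.
\end{equation}
We call a line bundle $L$ \emph{nef} if $L\cdot E\ge0$ for every
vertical curve~$E$. Nef line bundles are globally generated. This
follows by applying Theorem 12.1 of \cite{li} over the local rings
of~$C$: on a proper scheme over a noetherian local ring, with fibres
of dimension $\le1$ and with $H^1(\scrO)=0$, a line bundle is globally
generated if it has nonnegative degree on each curve of the closed
fibre.

In the next two lemmas, $\Phi$ is the scheme-theoretic fibre of $Y$
over a closed point $x\in C$, and $L$ is a globally generated line
bundle on~$\Phi$. We put $N_1=H^0(\Phi,L)$ and $N_2=H^0(\Phi,2L)$.
These are $\R$-vector spaces of finite dimension.
\end{lab}

\begin{lem}\label{lem:pencil}
If the elements of a subspace $S\subset N_1$ have no common zero on
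$\Phi$, then $S\cdot N_1=N_2$. In particular, $N_2$ is spanned by
squares.
\end{lem}

\begin{proof}
A general $s_1\in S$ has finitely many zeros, and a general
$s_2\in S$ vanishes at none of them. These two sections give an exact
Koszul sequence
$$0\to\scrO_\Phi\to L\oplus L\to2L\to0,$$
and $H^1(\Phi,\scrO_\Phi)=0$ by \eqref{eq:H1}.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $x$ be real, and let $\Sigma\subset N_2$ be the cone of sums of
squares of elements of $N_1$. Every $f\in N_2$ that is strictly
positive on $\Phi(\R)$ is an interior point of~$\Sigma$.
\end{lem}

\begin{proof}
Since $\Sigma$ spans $N_2$, the dual cone $\Sigma^*$ contains no line,
and so it is generated by its extreme rays. It suffices to show
$\lambda(f)>0$ when $\lambda$ spans such a ray. Let $S\subset N_1$ be
the radical of the positive semidefinite form
$(g,h)\mapsto\lambda(gh)$. If a linear form $\mu$ on $N_2$ vanishes on
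$S\cdot N_1$, then $\lambda\pm\epsilon\mu\in\Sigma^*$ for small
$\epsilon>0$, and so $\mu\in\R\lambda$. Thus
$$S\cdot N_1\>=\>\ker(\lambda).$$
By Lemma \ref{lem:pencil}, the scheme $T\subset\Phi$ of common zeros
of $S$ is non-empty. For any closed point $z\in T$, the elements of
$N_2$ that vanish at $z$ form a proper subspace containing
$S\cdot N_1$. This subspace is therefore $\ker(\lambda)$. If $z$ can
be chosen real, then $\lambda$ is a positive multiple of evaluation at
$z$, and we are done.

It remains to find a real point in $T$. Fix any closed point $z\in T$
and $g_0\in N_1$ with $g_0(z)\ne0$. If $g\in N_1$ satisfies
$\lambda(gg_0)=0$, then $g(z)=0$, so $\lambda(g^2)=0$ and $g\in S$.
Hence $\dim(N_1/S)\le1$. Let $\scrI\subset\scrO_\Phi$ be the ideal
sheaf of~$T$. The sheaf $\scrI\otimes L$ is generated by $S$, so
$N_1/S\to H^0(T,L)$ is surjective by \eqref{eq:H1}. Thus
$\dim H^0(T,L)\le1$. Since $L$ is globally generated, this forces
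$T_\CC$ to be connected. If $T$ is finite, it is therefore supported
in a single real point. Otherwise its support is a union of vertical
curves, and by \eqref{eq:halves} one of them is real.
\end{proof}

The next lemma passes from the fibres to the whole surface. We write
$\frm_x$ for the maximal ideal of $\R[C]$ at a closed point~$x$.

\begin{lem}\label{lem:patch}
Let $K\subset C(\R)$ be compact and non-empty, and let $M$ be an
$\R[C]$-module. Let $Q\subset M$ be closed under addition, and under
multiplication by elements of $\R[C]$ that are strictly positive
on~$K$. Assume that $q_1,\dots,q_n\in Q$ generate $M$. Let $f\in M$ be
such that for every $x\in K$ there is $\epsilon>0$ with
$$f-\epsilon(q_1+\cdots+q_n)\>\in\>Q+\frm_xM.$$
Then $f\in Q$.
\end{lem}

\begin{proof}
For each $x\in K$ we can write $f=p+\sum_ic_iq_i$ with $p\in Q$,
$c_i\in\R[C]$ and $c_i(x)>0$ for all~$i$. By compactness there are an
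open covering $K=K_1\cup\cdots\cup K_r$ and identities
$$f\>=\>p_k+\sum_ic_{ki}q_i\quad(k=1,\dots,r)$$
with $p_k\in Q$ and $c_{ki}>0$ on $K_k$. Let $(\rho_k)$ be a
continuous partition of unity subordinate to the covering. Then
$\sum_k\rho_kc_{ki}>0$ on $K$ for all~$i$. This remains true if we
replace $\rho_k$ by the strictly positive function
$(1-\delta)\rho_k+\delta/r$, for small $\delta>0$. Approximate the
first $r-1$ of these functions by $\beta_k\in\R[C]$, using the
Weierstra\ss\ theorem, and put $\beta_r=1-\sum_{k<r}\beta_k$. If the
approximation is close enough, all $\beta_k$ and all
$\sum_k\beta_kc_{ki}$ are strictly positive on~$K$. Hence
$$f\>=\>\sum_k\beta_kp_k+\sum_i\Bigl(\sum_k\beta_kc_{ki}\Bigr)q_i$$
lies in $Q$.
\end{proof}

\begin{prop}\label{prop:main}
If $C(\R)$ is compact, every admissible ruled surface $Y$ over $C$ has
property {\rm(P)}.
\end{prop}

\begin{proof}
Let $0\ne f\in H^0(Y,2L)$ be psd. We are free to blow up a real point
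and to pull back $L$ and~$f$. This does not change the spaces of
sections, and the surface stays admissible because nonreal vertical
curves have no real points. Any real point of a nonreal component of
$\divi(f)$ is a singular point of that component, and the exceptional
curve over a real point is real. After finitely many such blowups we
may therefore assume that the nonreal components of $\divi(f)$ have no
real points.

Write $\divi(f)=2D+R$ with $D$ effective and $R$ reduced and
effective. All components of $R$ are nonreal, so $R(\R)=\emptyset$.
Since $H^0(Y,L-D)\subset H^0(Y,L)$, we may replace $L$ by $L-D$. Now
$\divi(f)=R$, and $f$ is strictly positive on $Y(\R)$.

We claim that $L$ is nef. Let $E$ be a vertical curve. If $E$ is not a
component of $R$, then $2L\cdot E=R\cdot E\ge0$. If it is one, then
$E$ is nonreal, and admissibility gives
$$2L\cdot E\>=\>R\cdot E\>\ge\>E^2\>\ge\>-2.$$
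As $L\cdot E$ is even, we get $L\cdot E\ge0$ in this case too. In
particular, $L$ is globally generated.

Let $M=H^0(Y,2L)$, a finitely generated $\R[C]$-module, and let
$Q\subset M$ be the set of sums of squares of elements of $H^0(Y,L)$.
By Schm\"udgen's theorem \cite{sm}, every element of $\R[C]$ that is
strictly positive on $C(\R)$ is a sum of squares. So $Q$ is closed
under multiplication by such elements.

Let $\Phi$ be the fibre over a closed point $x\in C$. The bundles
$L-\Phi$ and $2L-\Phi$ are nef, so their $H^1$ vanishes by
\ref{cohom}. Hence the restriction maps $H^0(Y,L)\to H^0(\Phi,L)$ and
$M\to H^0(\Phi,2L)$ are surjective. The kernel of the second is
$H^0(Y,2L-\Phi)=\frm_xM$. Thus the image of $Q$ in
$M/\frm_xM=H^0(\Phi,2L)$ is the full cone of sums of squares. By Lemma
\ref{lem:pencil} it spans $M/\frm_xM$, for every~$x$. By Nakayama's
lemma, $M$ is generated by finitely many $q_1,\dots,q_n\in Q$. For
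real $x$, Lemma \ref{lem:fibre} gives
$f-\epsilon\sum_iq_i\in Q+\frm_xM$ for small $\epsilon>0$. So
$f\in Q$ by Lemma \ref{lem:patch}.
\end{proof}

For the converse in Theorem~\ref{thm1} we have to exclude singular
points, including nonreal ones.

\begin{lem}\label{lem:sing}
Let $W$ be an affine curve all of whose irreducible components are
real curves. If \psdsos\ holds on $W\times\A^1$, then $W$ is
nonsingular.
\end{lem}

\begin{proof}
Put $A=\R[W]$ and let $x\in W$ be a closed point. There is a finite
morphism $\Gamma\to W$, with $\Gamma$ a nonsingular irreducible real
curve, such that some nonreal closed point $z\in\Gamma$ lies over~$x$.
To see this, let $W_1$ be the normalization of a component through
$x$, and let $x_1\in W_1$ lie over~$x$. If $x_1$ is nonreal, take
$\Gamma=W_1$. Otherwise choose $a\in\R[W_1]$ negative at $x_1$ and
positive at some other real point, and let $\Gamma$ be the
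normalization of $W_1$ in $\R(W_1)(\sqrt a)$.

By the Chinese remainder theorem there is $\eta\in\R[\Gamma]$ such
that $1+\eta^2$ has a simple zero at $z$, and $\eta$ vanishes at all
other points over~$x$. Consider the finite homomorphism
$A[y]\to\R[\Gamma]$ with $y\mapsto\eta$. Let $J$ be its kernel, let
$\frq$ be the preimage of the maximal ideal of $z$, and put
$v=1+y^2$. Then $z$ is the only point over $\frq$, both residue fields
are $\CC$, and $v$ maps to a uniformizer at~$z$. Nakayama's lemma
gives
$$(A[y]/J)_\frq\>=\>\scrO_{\Gamma,z}.$$

We show that $v$ is not a zero divisor on $J/J^2$. Let $h\in J$ and
$vh=\sum_{i,j}c_{ij}g_ig_j$ with $g_i\in J$ and $c_{ij}\in A[y]$. Since
$|h|\le|vh|$ on $W(\R)\times\R$, the element
$$f\>=\>h+\Bigl(1+\sum_{i,j}c_{ij}^2\Bigr)\sum_ig_i^2$$
of $J$ is psd, by the Cauchy--Schwarz inequality. So $f=\sum_ku_k^2$
in $A[y]$. As $\R(\Gamma)$ is formally real, all $u_k$ lie in~$J$.
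Hence $f\in J^2$, and so $h\in J^2$.

It follows that $(J/J^2)_\frq$ is a free module over the discrete
valuation ring $\scrO_{\Gamma,z}$. Its rank is one, since $A[y]_J$ is
a discrete valuation ring: it is the localization of $k[y]$ at a
nonzero prime, where $k$ is the function field of a component of~$W$.
So $J_\frq$ is principal, and its generator together with $v$
generates the maximal ideal of $A[y]_\frq$. This two-dimensional local
ring is therefore regular. It is faithfully flat over $\scrO_{W,x}$,
so $\scrO_{W,x}$ is regular as well.
\end{proof}

\begin{lab}
We can now prove Theorem~\ref{thm1}. Let $W$ be a nonsingular curve as
in the theorem, with a nonreal point at infinity. Let $C$ be obtained
from $W$ by adding the real points at infinity. Then $C$ is affine and
$C(\R)$ is compact. The ruled surface $Y=C\times\PP^1$ is admissible.
The complement of $W\times\A^1$ in $Y$ consists of $C\times\{\infty\}$
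and of fibres over real points, and these are real curves. By
Proposition \ref{prop:main} and Lemma \ref{lem:P}, \psdsos\ holds on
$W\times\A^1$.

Conversely let \psdsos\ hold on $W\times\A^1$. Setting $y=0$ shows
that it holds on~$W$. Let $I\subset\R[W]$ be the vanishing ideal of
$W(\R)$. Each element of $I$ is psd, hence is a sum of squares of
elements of~$I$. So $I=I^2$, and $I$ is generated by an idempotent.
Since $W$ is connected and $W(\R)\ne\emptyset$, we get $I=0$. Thus
$W(\R)$ is Zariski dense in~$W$.

By \cite{sch:tams}, Section~6, \psdsos\ fails on an affine variety
whose real locus has dimension $\ge3$. It also fails on a nonsingular
affine surface that has a nonsingular completion with only real curves
at infinity. The first fact gives $\dim W=1$, and so $W$ is
nonsingular by Lemma \ref{lem:sing}. The second fact, applied to the
completion $\ol W\times\PP^1$, shows that $W$ has a nonreal point at
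infinity.

For the last assertion of the theorem we may assume that $C$ is
connected. If $C(\R)=\emptyset$, then $-1$ is a sum of squares in
$\R[C]$, and hence so is every element of $\R[C][y]$. Otherwise the
first part applies, since compactness of $C(\R)$ means that all points
at infinity are nonreal.
\qed
\end{lab}

\begin{rem}
It is noted in \cite{sw} that the result on polynomials with finitely
many zeros remains true if $C$ has nonreal singular points. By
Theorem~\ref{thm1}, the finiteness hypothesis cannot be dropped for a
connected curve of this kind with $C(\R)\ne\emptyset$.
\end{rem}

\begin{lab}
Let $C$ be a nonsingular irreducible affine curve, and let
$K\subset C(\R)$ be a non-empty compact semi-algebraic set without
isolated points. The preorder $\scrP(K)$ of all elements of $\R[C]$
that are nonnegative on $K$ is generated by a single element $h$
(\cite{sch:mz}, Theorem 5.22), and then $K=\{h\ge0\}$. The following
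was proved in \cite{sw} for $f$ with finitely many zeros in
$K\times\R$. For $C=\A^1$ and $h=1-x^2$ it is the strip theorem.
\end{lab}

\begin{cor}\label{cor:K}
Every $f\in\R[C][y]$ with $f\ge0$ on $K\times\R$ can be written
$f=s_0+s_1h$, where $s_0$ and $s_1$ are sums of squares in $\R[C][y]$.
\end{cor}

\begin{proof}
If $h$ is a square in $\R(C)$, then $K=C(\R)$ and Theorem~\ref{thm1}
applies. Otherwise we pass to a double cover as in \cite{sw}, but we
have to normalize it. Let $C'$ be the normalization of $C$ in
$\R(C)(\sqrt h)$. Then $\R[C']=\R[C]\oplus\fra\sqrt h$ for a
fractional ideal $\fra$ with $h\fra^2\subset\R[C]$. The set $C'(\R)$
lies over $K$ and is compact. By Theorem~\ref{thm1}, $f$ is a sum of
squares in $\R[C'][y]$. Therefore
$$f\>=\>\sum_ia_i^2+\sum_ihb_i^2$$
with $a_i\in\R[C][y]$ and $b_i\in\fra[y]$. Choose finitely many
generators $\alpha_j$ of $\fra$ and $\beta_k$ of $\fra^{-1}$. The
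elements $q_{jk}=(\alpha_j\beta_k)^2$ generate the unit ideal. Apply
Lemma \ref{lem:patch} to the element $1$ of $M=\R[C]$, with
$Q=\sum_{j,k}\scrP(K)q_{jk}$ and $\epsilon=1/\sum_{j,k}q_{jk}(x)$.
This gives $1=\sum_{j,k}c_{jk}q_{jk}$ with $c_{jk}\in\scrP(K)$, and so
$$hb_i^2\>=\>\sum_{j,k}(c_{jk}h\alpha_j^2)\,(\beta_kb_i)^2.$$
Here $\beta_kb_i\in\R[C][y]$. Moreover $c_{jk}h\alpha_j^2\in\scrP(K)$,
since $K$ has no isolated points. As $h$ generates $\scrP(K)$, the
assertion follows.
\end{proof}

\begin{rem}
Dritschel, Klep, McCullough and Vol\v ci\v c \cite{dkmv} recently
extended Scheiderer's theorem on compact surfaces to matrices.
Theorem~\ref{thm1} has no such extension. This is implicit in a
hermitian $4\times4$ example in Section~2.2 of \cite{dkmv}, and here
is a smaller one. Let $C$ be the circle $x_1^2+x_2^2=1$ and let
$w=2+x_1$. The matrix
$$F\>=\>\begin{pmatrix}1+y^2+y^4&wy^2+\frac12\\
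wy^2+\frac12&w^2\end{pmatrix}$$
has determinant $(w^2-w)y^2+w^2-\frac14$, so it is positive definite
on $C(\R)\times\R$. Suppose that $F$ is the Gram matrix of vectors
$p,\,q\in\R[C][y]^n$. Then $q$ does not involve $y$, and
$p=p_0+p_1y+p_2y^2$ with $|p_2|^2=1$ and $\langle p_2,q\rangle=w$.
Hence $|q-wp_2|^2=0$, so $q=wp_2$. Then $w$ divides
$\langle p_0,q\rangle=\frac12$, although $w$ is not a unit of $\R[C]$.
\end{rem}

%===================================================================%

\section{Proof of Theorem~2}

\begin{lab}\label{setup2}
We first show that bad curves obstruct property (P), whether they are
kept in the surface or removed from it. Up to and including Lemma
\ref{lem:removed}, $Y$ is a ruled surface over a curve $C$ with
$C(\R)$ compact, so that $Y(\R)$ is compact. Given a non-empty union
$Z$ of bad curves on $Y$, let $\Lambda$ be the group of divisors
supported on~$Z$.
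\end{lab}

\begin{lem}\label{lem:lattice}
Let $Z$ and $\Lambda$ be as in \ref{setup2}.
\begin{itemize}
\item[(a)]
Every nonzero $\Delta\in\Lambda$ satisfies $\Delta^2\le-4$.
\item[(b)]
There is a divisor $e$ on $Y$ such that no element of $e+\Lambda$ is
orthogonal to~$\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\Delta=\Delta_+-\Delta_-$ with $\Delta_\pm$ effective and
without common component, then $\Delta^2\le\Delta_+^2+\Delta_-^2$. So
we may assume that $\Delta$ is effective. By \eqref{eq:halves},
$\Delta_\CC$ is the sum of two disjoint conjugate divisors $\Delta'$
and $\ol{\Delta'}$. Each component $E'$ of $\Delta'$ satisfies
$K_Y\cdot E'=-2-E'^2\ge0$, where $K_Y$ is the canonical class. By
\eqref{eq:H1} we have $H^1(\scrO_{\Delta'})=0$, and so
$\chi(\scrO_{\Delta'})\ge1$. The adjunction formula gives
$$\Delta'^2\>=\>-2\chi(\scrO_{\Delta'})-K_Y\cdot\Delta'\>\le\>-2,$$
and $\Delta^2=2\Delta'^2$.

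(b) Write $Y$ as an iterated blowup of a $\PP^1$-bundle. The group of
vertical divisors is generated by the fibres and by the total
transforms of the exceptional curves. The fibres are orthogonal to
$\Lambda$. So by (a), one of these total transforms, say $e$, is not.
We have $e^2\in\{-1,-2\}$. If $e+\Delta$ were orthogonal to $\Lambda$
for some $\Delta\in\Lambda$, then $\Delta\ne0$, and
$(e+\Delta)^2=e^2-\Delta^2\ge2$. This contradicts Zariski's lemma.
\end{proof}

\begin{lab}\label{star}
Since $\Lambda$ is negative definite, there is for every divisor $L$ a
unique $L^*\in\Lambda\otimes\Q$ such that $L+L^*$ is orthogonal
to~$\Lambda$. If $L$ is nef, then $L^*$ is effective. Indeed, write
$L^*=\Delta_+-\Delta_-$ as above. Then
$0\ge-L\cdot\Delta_-=L^*\cdot\Delta_-\ge-\Delta_-^2$, and so
$\Delta_-=0$.

Let $H_0$ be an ample divisor, and let $H$ be a positive multiple of
$H_0+H_0^*$ with integer coefficients. Then $H$ is orthogonal to
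$\Lambda$, and $H\cdot E>0$ for every vertical curve $E\not\subset Z$.
The vertical curves fall into finitely many numerical classes.
Therefore, if a divisor $G$ has nonnegative degree on all components
of $Z$, then $G+nH$ is nef for large~$n$.
\end{lab}

\begin{lem}\label{lem:kept}
If $Y$ has property {\rm(P)}, then $Y$ is admissible.
\end{lem}

\begin{proof}
Suppose that $E$ is a bad curve, and apply the above with $Z=E$. By
Lemma \ref{lem:lattice}(b), $e\cdot E$ is not a multiple of $E^2$.
After replacing $e$ by $\pm e+kE$ for a suitable integer $k$, we have
$\frac12E^2\le e\cdot E<0$. Put $L=e+nH$ with $n$ large. Then
$L\cdot E<0$, while $2L-E$ and $L-E$ are nef, hence globally
generated.

So there is $s\in H^0(Y,2L)$ with $\ord_E(s)=1$. There are also
sections $g_1,\dots,g_r$ of $L$ whose common zero set is~$E$. As
$E(\R)$ is empty and $Y(\R)$ is compact, the section
$f=s+c\sum_ig_i^2$ is psd for large $c\in\R$. It satisfies
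$\ord_E(f)=1$. But every section of $L$ vanishes along $E$, because
$L\cdot E<0$. Hence $f$ is not a sum of squares.
\end{proof}

\begin{lem}\label{lem:removed}
If $Z$ is a non-empty union of bad curves, then $U=Y\setminus Z$ does
not have property {\rm(P)}.
\end{lem}

\begin{proof}
Let $e$ be as in Lemma \ref{lem:lattice}(b). Adding an element of
$\Lambda$, we can assume that $e$ has nonnegative degree on all
components of~$Z$. Then $L_0=e+nH$ is nef for large~$n$. If
$\Delta\in\Lambda$ is effective and $L_0+\Delta$ is nef, then
$(L_0+\Delta)^*=L_0^*-\Delta$ is effective. So there are only finitely
many such~$\Delta$. Choose a maximal one and put $L=L_0+\Delta$.

We have $H^0(U,L)=H^0(Y,L)$. For suppose that a section of $L$ on $U$
has a polar divisor $\Delta_1\ne0$ on~$Y$. It is then a section of
$L+\Delta_1$ that does not vanish identically on any component of
$\Delta_1$. So $L+\Delta_1$ has nonnegative degree on these
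components. On all other vertical curves, both $L$ and $\Delta_1$ have
nonnegative degree. Thus $L+\Delta_1$ is nef, contradicting
maximality.

Now assume that $U$ has property (P). Let $g_1,\dots,g_r$ generate $L$
on $Y$, and let $s\in H^0(U,2L)$. Since $U(\R)=Y(\R)$ is compact,
$s+c\sum_ig_i^2$ is psd for large~$c$. It is therefore a sum of
squares of elements of $H^0(U,L)=H^0(Y,L)$. This shows
$H^0(U,2L)=H^0(Y,2L)$. Repeating the argument we get
\begin{equation}\label{eq:ext}
H^0(U,2^kL)\>=\>H^0(Y,2^kL)\quad\text{for all }k\ge0.
\end{equation}
On the other hand, $L^*$ is effective, and $L^*\ne0$ by the choice
of~$e$. Choose $d\ge1$ with $dL^*\in\Lambda$, and $k$ with $2^k\ge d$.
Then
$$2^kL+dL^*\>=\>(2^k-d)L+d(L+L^*)$$
is nef, hence globally generated. So $2^kL$ has a section on $U$ with
a pole along a component of $L^*$, contradicting \eqref{eq:ext}.
\end{proof}

The next lemma produces the ruled surface. Its proof uses two known
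theorems. The first is due to Blekherman, Smith and Velasco
(\cite{bsmv}, Theorem~1.1): on a nondegenerate irreducible projective
variety with Zariski dense real points, all nonnegative quadratic
forms are sums of squares of linear forms if and only if the variety
has minimal degree. The second is due to Witt \cite{wi}: a quadratic
form of dimension $\ge3$ over the function field of a real curve is
isotropic if it is indefinite at almost all real points of the curve.

\begin{lem}\label{lem:model}
Let $V$ be a nonsingular irreducible affine surface with
$\trdeg B(V)=1$ on which \psdsos\ holds. Then $V$ is an open subset of
a ruled surface $Y$ over a curve $C$ with $C(\R)$ compact and
non-empty. Moreover $Y$ can be chosen so that the nonreal curves in
$Y\setminus V$ are vertical, and their union contains no whole fibre.
\end{lem}

\begin{proof}
Since $B(V)\ne\R[V]$, we have $V(\R)\ne\emptyset$. Fix a nonconstant
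$b\in B(V)$. Choose a nonsingular projective completion $X$ of $V$
such that $b$ extends to a morphism $X\to\PP^1$, and such that all
curves in $X\setminus V$ are nonsingular. Remove from $X$ the nonreal
curves of $X\setminus V$, and call the result~$U$. The removed curves
have no real points, so $U(\R)=X(\R)$ is compact. A bounded function
has no pole along a real curve, and therefore $\scrO(U)=B(V)$ (compare
\cite{pls}). By Lemma \ref{lem:P}, $U$ has property (P).

Let $\pi\colon X\to\ol C$ be the Stein factorization of~$b$. The open
set $C=\pi(U)$ contains no pole of $b$, so it is a nonsingular affine
curve. Let $\Phi_\infty$ be the fibre over a point of
$\ol C\setminus C$. Suppose that a curve $G\subset X\setminus U$
dominates $\ol C$. For large $n$, the effective divisor
$G+n\Phi_\infty$ has positive self-intersection, so it is big. Its
support is disjoint from $U$, and so $\trdeg\scrO(U)=2$, a
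contradiction. Hence $U$ is obtained from $Y=\pi^{-1}(C)$ by removing
finitely many vertical curves, but no whole fibre. It follows that
$\scrO(U)=\R[C]$.

Suppose that some $x\in C(\R)$ lies outside the compact set
$\pi(U(\R))$. Choose $a\in\R[C]$ positive on this set and negative
at~$x$. Then $a$ is psd on $U$, but is not a sum of squares in
$\scrO(U)=\R[C]$, contradicting (P). So $C(\R)=\pi(U(\R))$. Thus
$C(\R)$ is compact and non-empty, and every fibre over $C(\R)$ has a
real point.

Choose $x\in C(\R)$ such that the fibre $\Phi$ over $x$ is nonsingular
and contained in~$U$. It is a real curve, and we claim that its genus
is zero. Suppose not. Let $L$ be a very ample line bundle on $X$ with
$H^1(X,2L-\Phi)=0$, and let $g_1,\dots,g_r$ be a basis of $H^0(X,L)$.
Embed $\Phi$ by the complete linear system of $L|_\Phi$. Curves of
minimal degree are rational, so by \cite{bsmv} some psd
$f_0\in H^0(\Phi,2L)$ is not a sum of squares. The cone of sums of
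squares in $H^0(\Phi,2L)$ is closed, since $\Phi$ is real. Adding a
small multiple of $\sum_ig_i^2$, we may thus assume $f_0>0$ on
$\Phi(\R)$. Extend $f_0$ to $f_1\in H^0(X,2L)$, and choose
$a\in\R[C]$ with $a(x)=0$ and $a>0$ on $C(\R)\setminus\{x\}$. By
compactness,
$$f\>=\>f_1+ca\sum_ig_i^2\>\in\>H^0(U,2L)$$
is psd for large $c\in\R$. Its restriction to $\Phi$ is $f_0$, so $f$
is not a sum of squares. This contradicts (P) and proves the claim.

The generic fibre of $\pi$ is therefore a conic over $\R(C)$. Its
equation is indefinite at almost all points of $C(\R)$, because the
fibres over these points have real points. By Witt's theorem the conic
is isomorphic to $\PP^1$. So $Y$ is a ruled surface over~$C$.
\end{proof}

\begin{lab}
We turn to the proof of Theorem~\ref{thm2}. If $V\cong Y\setminus D$
as in (1)--(3), then $Y$ is an admissible ruled surface by
\ref{halves}. So \psdsos\ holds on $V$, by Proposition \ref{prop:main}
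and Lemma \ref{lem:P}.

Conversely let \psdsos\ hold on $V$. Take $Y$ as in Lemma
\ref{lem:model}, and let $Z$ be the union of the nonreal curves in
$Y\setminus V$. Choose $Y$ so that the number of components of $Z$ is
minimal. Let $E$ be one of these components. Then $E'^2<0$, since $Z$
contains no whole fibre. If $E'^2=-1$, we can contract $E$ by
\ref{ruled}. This does not affect $V$ and preserves the conclusions of
Lemma \ref{lem:model}, contrary to minimality. So all components of
$Z$ are bad.

By Lemma \ref{lem:P}, $Y\setminus Z$ has property (P). Lemma
\ref{lem:removed} gives $Z=\emptyset$, and then Lemma \ref{lem:kept}
shows that $Y$ is admissible. Since $V$ is affine, $D=Y\setminus V$ is
a union of curves. These are real because $Z=\emptyset$. Thus
(1)--(3) hold.
\qed
\end{lab}

\begin{rem}
Every affine surface $V=Y\setminus D$ as in (1)--(3) has
$B(V)=\scrO(Y)=\R[C]$, so it does satisfy $\trdeg B(V)=1$. Here are
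two examples over the circle $C\colon x_1^2+x_2^2=1$, both given as
surfaces in $C\times\A^2$.

Let $p\in\R[y]$ be nonconstant and square-free. The surface
$x_1z=p(y)$ arises from $C\times\PP^1$ by blowing up the closed points
$x_1=p(y)=0$, and then removing $C\times\{\infty\}$ and the strict
transforms of the two real fibres $x_1=0$. So \psdsos\ holds on it.

The surface $(2+x_1)z=y^2-1$ arises in the same way, except that two
points of a nonreal fibre are blown up. The strict transform of this
fibre is a bad curve, and \psdsos\ fails by Lemmas \ref{lem:P} and
\ref{lem:removed}. Yet the projection of this surface to
$C\times\A^1$ is an isomorphism over a Zariski open set that contains
all real points.
\end{rem}

%===================================================================%

\begin{thebibliography}{99}

\bibitem{be}
O.~Benoist: On the bad points of positive semidefinite polynomials.
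Math.~Z. \textbf{300}, 3383--3403 (2022).

\bibitem{bl}
G.~Blekherman: Nonnegative polynomials and sums of squares.
J.~Amer. Math. Soc. \textbf{25}, 617--635 (2012).

\bibitem{bsiv}
G.~Blekherman, R.~Sinn, M.~Velasco: Do sums of squares dream of free
resolutions? SIAM J. Appl. Algebra Geom. \textbf{1}, 175--199 (2017).

\bibitem{bsmv}
G.~Blekherman, G.\,G.~Smith, M.~Velasco: Sums of squares and varieties
of minimal degree. J.~Amer. Math. Soc. \textbf{29}, 893--913 (2016).

\bibitem{dkmv}
M.\,A.~Dritschel, I.~Klep, S.~McCullough, J.~Vol\v ci\v c: Addendum to
``Factoring non-negative operator valued trigonometric polynomials in
two variables''. Preprint, arXiv:2608.23073 (2026).

\bibitem{kms}
S.~Kuhlmann, M.~Marshall, N.~Schwartz: Positivity, sums of squares and
the multi-dimensional moment problem~II. Adv. Geom. \textbf{5},
583--606 (2005).

\bibitem{li}
J.~Lipman: Rational singularities, with applications to algebraic
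surfaces and unique factorization. Publ. Math. IH\'ES \textbf{36},
195--279 (1969).

\bibitem{ma}
M.~Marshall: Polynomials non-negative on a strip. Proc. Amer. Math.
Soc. \textbf{138}, 1559--1567 (2010).

\bibitem{np}
H.~Nguyen, V.~Powers: Polynomials non-negative on strips and
half-strips. J.~Pure Appl. Algebra \textbf{216}, 2225--2232 (2012).

\bibitem{pls}
D.~Plaumann, C.~Scheiderer: The ring of bounded polynomials on a
semi-algebraic set. Trans. Amer. Math. Soc. \textbf{364}, 4663--4682
(2012).

\bibitem{sch:tams}
C.~Scheiderer: Sums of squares of regular functions on real algebraic
varieties. Trans. Amer. Math. Soc. \textbf{352}, 1039--1069 (2000).

\bibitem{sch:mz}
C.~Scheiderer: Sums of squares on real algebraic curves. Math.~Z.
\textbf{245}, 725--760 (2003).

\bibitem{sch:surf}
C.~Scheiderer: Sums of squares on real algebraic surfaces. Manuscripta
Math. \textbf{119}, 395--410 (2006).

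\bibitem{sw}
C.~Scheiderer, S.~Wenzel: Polynomials nonnegative on the cylinder.
arXiv:1607.08705 (2016).

\bibitem{sm}
K.~Schm\"udgen: The $K$-moment problem for compact semi-algebraic
sets. Math. Ann. \textbf{289}, 203--206 (1991).

\bibitem{we}
S.~Wenzel: Preorderings in dimension~2. Doctoral thesis, Universit\"at
Konstanz, 2015.

\bibitem{wi}
E.~Witt: Theorie der quadratischen Formen in beliebigen K\"orpern.
J.~reine angew. Math. \textbf{176}, 31--44 (1937).

\end{thebibliography}

\end{document}
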